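\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\numberwithin{equation}{section}

\title{A short proof of the oracle and calibration theorems\\
for Poisson intensity thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the wavelet thresholding estimator of a Poisson intensity
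introduced by Reynaud-Bouret and Rivoirard. They proved that it satisfies an
oracle inequality when its threshold parameter $\ga$ exceeds $1$, with no
boundedness or support assumption, that this fails when $\ga<1$, and that large
values of $\ga$ give worse constants. We give short, self-contained proofs of all
these results. The upper bounds rest on an exact second moment formula under an
exponential change of measure. The lower bounds rest on Chebyshev's inequality
and a likelihood ratio. The same arguments give an oracle inequality at $\ga=1$,
the exact exponent of the risk for the uniform intensity when $\ga<1$, and the
equivalent $2\ga\log n$ for the maximal oracle ratio on the class used for
calibration when $\ga>1$.
\end{abstract}

\noindent{\bf Keywords} Calibration, Change of measure, Oracle inequalities,
Poisson process, Wavelet thresholding

\smallskip
\noindent{\bf Mathematics Subject Classification} 62G05, 62G20

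\section{Introduction}
We study the estimation of the intensity of a Poisson process on the real line by
wavelet thresholding. This method was developed for Gaussian regression by Donoho
and Johnstone \cite{dj}, and Kolaczyk \cite{kol} adjusted the thresholds to
Poisson tails. For densities with unbounded support, Juditsky and Lambert-Lacroix
\cite{jll} used a random threshold for each coefficient. Reynaud-Bouret and
Rivoirard \cite{rr08,rr10} constructed such thresholds for Poisson processes and
obtained an oracle inequality for every intensity in $\L_1\cap\L_2$. They
investigated the choice of the tuning parameter in \cite{rr09}. Related
procedures have been analysed for density estimation \cite{blr,big,rrt} and for a
model of Poissonian interactions \cite{san}.

Our purpose is to give simpler proofs of Theorems 1--4 of \cite{rr09}, that is,
of the oracle inequality and of the three calibration theorems.

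\subsection{The procedure in brief}
Let $n\geq2$ and let $f\in\L_1(\R)\cap\L_2(\R)$ be non-negative. The data are the
points of a Poisson process $N$ with mean measure $d\mu=nf(x)\,dx$. Each wavelet
coefficient $\be_\la$ of $f$ has an unbiased empirical version $\hat\be_\la$,
with variance $V_\la$. The procedure keeps $\hat\be_\la$ if its modulus reaches a
threshold with leading term $(2\ga\tilde V_\la\log n)^{1/2}$, where
$\tilde V_\la$ is an upper confidence bound for $V_\la$. Section~\ref{sec:oracle}
contains the full definition.

\subsection{The calibration problem}
Birg\'e and Massart \cite{bm} showed that Gaussian model selection breaks down
below a minimal penalty. The corresponding statement in \cite{rr09} is that the
oracle inequality holds for $\ga>1$ and fails for $\ga<1$.

The difficulty in the positive part is that infinitely many coefficients are
thresholded, so a uniform bound on the probability of keeping one by mistake
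cannot be summed. In \cite{rr09} this is handled by a general model selection
theorem taken from \cite{rr10}, whose three assumptions are checked separately.
The first is a deviation inequality. The second is a bound on higher moments,
obtained from Rosenthal's inequality, infinite divisibility and a passage to the
limit. The third is a tail estimate for wavelets whose support carries little
mass. The negative part is proved by applying Stirling's formula to a suitably
chosen pair of Poisson counts.

\subsection{Results and method}
Theorems \ref{th1}--\ref{th4} below imply the theorems of \cite{rr09} that bear
the same numbers. The main idea is to keep the squared error inside the
expectation in Chernoff's argument. The resulting quantity is a second moment for
another Poisson process, so it is explicit. The bound it gives is proportional to
$V_\la$, however small $V_\la$ is, and these variances are summable. As a result,
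we need no model selection theorem, no higher moments and no tail estimate for
small masses. The two lower bounds follow from a single law of large numbers.

Several ingredients are borrowed. Bounding the risk one coefficient at a time is
the approach of \cite{dj}; see \cite{ah} for non-Gaussian noise. The choice of
exponent in Lemma~\ref{lem1} is the usual one for Bernstein's inequality (see
\cite{blm}, and \cite{rb} for Poisson processes). The use of the three functions
$g$, $-g$ and $-g^2$ in Lemma~\ref{lem2} comes from Lemma~3 of \cite{rr09}. The
test intensities of Section~\ref{sec:low} are, up to their amplitude, those used
for Theorem~4 of \cite{rr09}, and the reduction to two Poisson counts is also
taken from that paper. The change of measure in the proof of Theorem~\ref{th3} is
the classical one behind the lower bound in Cram\'er's theorem (see \cite{dz}).

To our knowledge, the oracle inequality at $\ga=1$, the upper bound in
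Theorem~\ref{th3} and the exact constant $2\ga$ are new for this estimator.

\subsection{Plan of the paper}
The estimator and the oracle inequalities are presented in
Section~\ref{sec:oracle}. Section~\ref{sec:class} gives the sharp upper bound on
a special class and Section~\ref{sec:gamma} gives the lower bounds. All proofs
are in Section~\ref{sec:proofs}. The standard facts that they use, namely
Campbell's formula and basic properties of the wavelet bases, are stated in
Section~\ref{sec:tools}.

\section{Random thresholds and oracle inequalities}\label{sec:oracle}
Let $(\p_\la,\tilde\p_\la)_{\la\in\Lambda}$, with
$\Lambda=\{(j,k):j\geq-1,\ k\in\Z\}$, be the Haar basis or one of the
biorthogonal bases of Section~\ref{sec:bases}. Then
$f=\sum_\la\be_\la\tilde\p_\la$ with $\be_\la=\int\p_\la f$. Throughout the paper,
\[
u=\ga\log n,\qquad \ga>0 .
\]
For $\la\in\Lambda$, put
\[
\hat\be_\la=\frac1n\int\p_\la\,dN,\qquad
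V_\la=\frac1n\int\p_\la^2f,\qquad
\hat V_\la=\frac1{n^2}\int\p_\la^2\,dN,\qquad
h_\la=\frac{\norm{\p_\la}_\infty}{n}.
\]
The threshold of \cite{rr09} is
\begin{equation}\label{threshold}
\eta_{\la}=\sqrt{2u\tilde V_\la}+\frac{uh_\la}{3},\qquad\text{where}\qquad
\tilde V_\la=\hat V_\la+h_\la\sqrt{2u\hat V_\la}+3uh_\la^2 .
\end{equation}
Let $j_0$ be the largest integer with $2^{j_0}\leq n$ and let
$\Gamma_n=\{(j,k)\in\Lambda:j\leq j_0\}$. The estimator is
\[
\tilde f_{n,\ga}=\sum_{\la\in\Gamma_n}\tilde\be_\la\tilde\p_\la,\qquad
\tilde\be_\la=\hat\be_\la\indic_{\{|\hat\be_\la|\geq\eta_\la\}} .
\]
We write $\tilde f^H_{n,\ga}$ in the Haar case. The benchmark is the oracle risk
\[
\Or_n(f)=\sum_{\la\in\Gamma_n}\min(\be_\la^2,V_\la),
\]
which corresponds to the best deterministic choice of the coefficients to keep.

\begin{Th}\label{th1}
Let $f\in\L_1(\R)\cap\L_2(\R)$ be non-negative and let $n\geq2$. If $\ga>1$, then
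\begin{equation}\label{or1}
\E\norm{\tilde f_{n,\ga}-f}_2^2\leq
C_1\Big[\sum_{\la\in\Gamma_n}\min(\be_\la^2,V_\la\log n)
+\sum_{\la\notin\Gamma_n}\be_\la^2\Big]+\frac{C_2\norm{f}_1}{n},
\end{equation}
where $C_1$ and $C_2$ depend only on $\ga$ and the basis. Moreover, for every
$\ga>0$,
\begin{equation}\label{or2}
\E\norm{\tilde f_{n,\ga}-f}_2^2\leq
C_3(1+\ga\log n)\Big[\Or_n(f)+\frac{\norm{f}_1}{n^{\ga}}\Big]
+C_3\sum_{\la\notin\Gamma_n}\be_\la^2,
\end{equation}
where $C_3$ depends only on the basis.
\end{Th}

For $n\geq3$, the first sum in (\ref{or1}) is at most $\Or_n(f)\log n$, so
(\ref{or1}) contains Theorem~1 of \cite{rr09}. Inequality (\ref{or2}) covers the
boundary value $\ga=1$, with a remainder of order $(\log n)/n$. This is the value
recommended in \cite{rr09} on the strength of simulations, which are run there
with $\hat V_\la$ in place of $\tilde V_\la$. All our statements concern the
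threshold (\ref{threshold}).

\section{A sharp bound on a special class of functions}\label{sec:class}
In this section and the next one, we use the Haar basis. Let
$F_\la=\int_{\{\p_\la\neq0\}}f$. Following \cite{rr09}, let $\mathcal F_n(R)$ be
the set of non-negative functions $f$ such that
\[
\max\big(\norm{f}_1,\norm{f}_2,\norm{f}_\infty\big)\leq R
\qquad\text{and}\qquad
F_\la\geq\frac{(\log n)(\log\log n)}{n}\ \text{ whenever }\be_\la\neq0 .
\]
The maximal oracle ratio on this class is
\[
Q_n(\ga,R)=\sup_{f\in\mathcal F_n(R)}
\frac{\E\norm{\tilde f^H_{n,\ga}-f}_2^2}{\Or_n(f)+1/n}.
\]

\begin{Th}\label{th2}
For all $\ga>1$ and $R>0$, as $n\to\infty$,
\[
Q_n(\ga,R)\leq(2\ga+o(1))\log n .
\]
\end{Th}

Theorem~2 of \cite{rr09} states that $Q_n(1+\sqrt2,R)\leq12\log n$ for large $n$.
This follows from Theorem~\ref{th2}, even with $5$ in place of $12$.

\section{The choice of the parameter $\ga$}\label{sec:gamma}
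For $f=\indic_{[0,1]}$, only one Haar coefficient is non-zero and $\Or_n(f)=1/n$.
By (\ref{or2}), the risk is $O((\log n)/n)$ for every $\ga\geq1$. Smaller values
of $\ga$ lose a power of $n$.

\begin{Th}\label{th3}
Let $f=\indic_{[0,1]}$ and $0<\ga<1$. Then, as $n\to\infty$,
\[
\E\norm{\tilde f^H_{n,\ga}-f}_2^2=n^{-\ga+o(1)} .
\]
In particular, for each $\delta\in(\ga,1)$ there is $c>0$ such that this risk is
at least $cn^{-\delta}$ for all $n\geq2$.
\end{Th}

Large values of $\ga$ affect the constant.

\begin{Th}\label{th4}
For all $\ga>0$ and $R>1$, as $n\to\infty$,
\[
Q_n(\ga,R)\geq(2\ga+o(1))\log n .
\]
\end{Th}

Theorem~4 of \cite{rr09} is this bound for $R\geq2$, with the smaller constant
$2(\sqrt\ga-\sqrt{\ga_{\min}})^2$, where $1<\ga_{\min}<\ga$. It leads there to
the range $\ga\in[1,12]$. Theorems \ref{th2} and \ref{th4} match, so that
\[
Q_n(\ga,R)\sim2\ga\log n\qquad(\ga>1,\ R>1).
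\]
For this criterion, the smaller of two parameters above $1$ is therefore always
asymptotically better. At $\ga=1$, our arguments give the order $\log n$ but do
not identify the constant.

\section{Proofs of the results}\label{sec:proofs}

\subsection{The risk of one coefficient}\label{sec:one}
Fix $\la\in\Gamma_n$ and let $r_\la=\E(\tilde\be_\la-\be_\la)^2$. If $V_\la=0$,
then $\hat\be_\la=\be_\la=0$ almost surely, so we may ignore such indices. We
rescale by setting $g=\p_\la/\norm{\p_\la}_\infty$ and
\begin{gather*}
X=\int g\,dN,\qquad W=\int g^2\,dN,\qquad
b=\E X,\qquad v=\E W=\mathrm{Var}(X),\\
\tilde W=W+\sqrt{2uW}+3u,\qquad T=\sqrt{2u\tilde W}+\frac u3 .
\end{gather*}
Then $(\hat\be_\la,\be_\la,\eta_\la)=h_\la(X,b,T)$ and $V_\la=h_\la^2v$. Since
$\tilde W\leq(\sqrt W+\sqrt{3u})^2$ and $\sqrt6+1/3<3$,
\begin{equation}\label{T}
T\leq\sqrt{2uW}+3u=\tilde W-W .
\end{equation}
We compare $T$ with the deterministic level
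\[
D=\sqrt{2uw}+\frac u3,\qquad\text{where}\quad w=\max(v,3u).
\]
The first lemma is Bernstein's inequality weighted by the squared error.

\begin{Lemma}\label{lem1}
Let $q$ be a measurable function with $|q|\leq|g|$, and let
$S_q=\int q\,(dN-d\mu)$. Then
\[
\E\big[(X-b)^2\indic_{\{S_q\geq D-|b|\}}\big]
\leq3(1+2u)\,v\,\exp\big(-u+|b|\sqrt{2u/v}\big).
\]
\end{Lemma}

\begin{proof}
Define $t$ by $1/t=\sqrt{w/(2u)}+1/3$, so that $t\leq1$ and $t\leq\sqrt{2u/v}$.
For $k\geq2$ we have $\int|q|^kd\mu\leq w$ and $k!\geq2\cdot3^{k-2}$. Hence
\[
K:=\int(e^{tq}-1-tq)\,d\mu\leq\frac{wt^2}{2(1-t/3)}=t\sqrt{uw/2}=tD-u .
\]
With $L=e^{tS_q-K}$, it follows that
\begin{equation}\label{chernoff}
\indic_{\{S_q\geq D-|b|\}}\leq e^{t(S_q-D+|b|)}
\leq L\exp\big(-u+|b|\sqrt{2u/v}\big).
\end{equation}
Under the probability $L\,d\P$, the process $N$ is Poisson with mean measure
$e^{tq}d\mu$ (see Section~\ref{sec:poisson}). Adding the variance and the squared
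mean of $X-b$ under this probability gives
\[
\E\big[L(X-b)^2\big]=\int g^2e^{tq}\,d\mu+\Big(\int g\,(e^{tq}-1)\,d\mu\Big)^2 .
\]
As $|tq|\leq1$, we have $e^{tq}\leq e$ and $|e^{tq}-1|\leq(e-1)t|g|$. The
right-hand side is thus at most $ev+(e-1)^2t^2v^2\leq3(1+2u)v$. Together with
(\ref{chernoff}), this proves the lemma.
\end{proof}

Recall from Section~\ref{sec:bases} that $|g|\geq\rho$ wherever $g\neq0$, where
$\rho\in(0,1]$ depends only on the basis.

\begin{Lemma}\label{lem2}
Let $A=9(1+2u)$. Then
\begin{align}
r_\la&\leq\be_\la^2+AV_\la\exp\big(-u+|\be_\la|\sqrt{2u/V_\la}\big),
\label{small}\\
r_\la&\leq V_\la\Big(1+\sqrt{2u}
+\min\big(3u/\sqrt v,\ \sqrt{3u/\rho}\big)\Big)^2\leq\frac{AV_\la}{\rho}.
\label{large}
\end{align}
\end{Lemma}

\begin{proof}
Suppose that $|X|\geq T$. If $\tilde W\geq w$, then $T\geq D$, and so
$|X-b|\geq D-|b|$. If $\tilde W<w$, then $w=v$, because $\tilde W\geq3u$. In this
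case, since $x\mapsto x-\sqrt{2ux}$ increases on $[u/2,\infty)$, inequality
(\ref{T}) gives $v-D\geq\tilde W-T\geq W$, that is, $v-W\geq D$. Therefore
\[
\{|X|\geq T\}\subset\bigcup_{q\in\{g,\,-g,\,-g^2\}}\{S_q\geq D-|b|\}.
\]
As $r_\la/h_\la^2\leq b^2+\E[(X-b)^2\indic_{\{|X|\geq T\}}]$, Lemma~\ref{lem1}
yields (\ref{small}).

Next, (\ref{T}) gives
\[
\big|X\indic_{\{|X|\geq T\}}-b\big|\leq|X-b|+\min(|X|,T)
\leq|X-b|+\sqrt{2uW}+\min(|X|,3u).
\]
Since $|X|\leq W/\rho$, the last term is bounded both by $3u$ and by
$\sqrt{3uW/\rho}$. Minkowski's inequality and $\E(X-b)^2=\E W=v$ now give the
first inequality in (\ref{large}). The second holds because
$(1+\sqrt{2u}+\sqrt{3u/\rho})^2\leq3(1+5u)/\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
By (\ref{riesz}) and (\ref{overlap}),
\begin{equation}\label{sum}
\E\norm{\tilde f_{n,\ga}-f}_2^2\leq
B\Big[\sum_{\la\in\Gamma_n}r_\la+\sum_{\la\notin\Gamma_n}\be_\la^2\Big],
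\qquad
\sum_{\la\in\Gamma_n}V_\la\leq\frac{M2^{j_0+1}}{n}\norm{f}_1\leq2M\norm{f}_1 .
\end{equation}
Let $\ga>1$ and $\e=(\ga-1)/2$. If $2\ga\be_\la^2\leq\e^2V_\la\log n$, we use
(\ref{small}), in which the exponential is at most $n^{-\ga+\e}=n^{-1-\e}$.
Otherwise we use $r_\la\leq AV_\la/\rho$. Since $A/\log n$ is bounded for
$n\geq2$, in both cases
\[
r_\la\leq C\min(\be_\la^2,V_\la\log n)+An^{-1-\e}V_\la,
\]
where $C$ depends only on $\ga$ and $\rho$. As $An^{-\e}$ is bounded, (\ref{sum})
gives (\ref{or1}).

Now let $\ga>0$. If $\be_\la^2>V_\la$, we again use $r_\la\leq AV_\la/\rho$.
Otherwise, put $x=|\be_\la|/\sqrt{V_\la}\leq1$ and $y=\sqrt{2u}$. The power
series of $\cosh$ gives $e^{xy}\leq2\cosh(xy)\leq2+x^2e^y$, and
$e^{y-u}\leq e^{1/2}\leq2$. So (\ref{small}) implies
\[
r_\la\leq(1+2A)\be_\la^2+2An^{-\ga}V_\la,
\]
and (\ref{sum}) gives (\ref{or2}). \qed

\begin{Remark}
The value of $j_0$ enters only through (\ref{sum}). If instead
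$2^{j_0}\leq n^c(\log n)^{c'}$ and $\ga>c\geq1$, the same proof with
$\e=(\ga-c)/2$ gives (\ref{or1}), where $C_1$ now also depends on $c$, and $C_2$
on $c$ and $c'$. This is the more general oracle inequality of \cite{rr08,rr10}.
\end{Remark}

\subsection{Proof of Theorem \ref{th2}}
Let $f\in\mathcal F_n(R)$. All the estimates below are uniform in $f$. If
$\la=(j,k)$ and $\be_\la\neq0$, then
$(\log n)(\log\log n)/n\leq F_\la\leq R2^{-j}$. So, for large $n$, all non-zero
coefficients have their index in $\Gamma_n$, and the risk equals
$\sum_{\la\in\Gamma_n}r_\la$.

For the Haar basis, $v=nF_\la$. If $\be_\la^2>V_\la$, then
$v\geq(\log n)(\log\log n)$, so that $3u/\sqrt v=o(\sqrt{\log n})$, and
(\ref{large}) gives $r_\la\leq(2\ga+o(1))V_\la\log n$. If $\be_\la^2\leq V_\la$,
then (\ref{small}) gives $r_\la\leq\be_\la^2+Ae^{\sqrt{2u}-u}V_\la$. Summing with
the help of (\ref{sum}), we obtain
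\[
\E\norm{\tilde f^H_{n,\ga}-f}_2^2\leq
(2\ga+o(1))\,\Or_n(f)\log n+2MRAe^{\sqrt{2u}-u}.
\]
The last term is $n^{-\ga+o(1)}=o(1/n)$. \qed

\subsection{Proofs of Theorems \ref{th3} and \ref{th4}}\label{sec:low}
Let $j$ be the integer such that $v:=n2^{-j}$ satisfies
$(\log n)^2\leq v<2(\log n)^2$. For fixed $a\geq0$, set
\[
f_a=\indic_{[0,1]}+\sqrt{\frac{2a\log n}{n}}\sum_{k=0}^{2^j-1}\p_{(j,k)},
\qquad t=\sqrt{\frac{2a\log n}{v}} .
\]
Almost everywhere on $[0,1]$, the function $f_a$ equals $1+t$ or $1-t$, and
$t\to0$. We take $n$ so large that $t<1$ and $0\leq j\leq j_0$. We write $\P_a$
and $\E_a$ when the intensity is $f_a$.

For $\la=(j,k)$ with $0\leq k<2^j$, let $N^+$ and $N^-$ be the numbers of points
where $\p_\la>0$ and $\p_\la<0$. Under $\P_a$, they are independent Poisson
variables with means $v(1\pm t)/2$, for every such $k$. In the notation of
Section~\ref{sec:one}, $X=N^+-N^-$ has mean $tv$, $W=N^++N^-$ has mean $v$, and
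both have variance $v$. By Chebyshev's inequality, and since $u=o(v)$,
\begin{equation}\label{lln}
\frac{X}{\sqrt{2v\log n}}\to\sqrt a,\qquad
\frac Wv\to1,\qquad
\frac{T}{\sqrt{2v\log n}}\to\sqrt\ga
\qquad\text{in $\P_a$-probability.}
\end{equation}
Thus $\P_a(|X|\geq T)$ tends to $1$ if $a>\ga$, and to $0$ if $a<\ga$.

\begin{proof}[Proof of Theorem \ref{th3}]
The upper bound follows from (\ref{or2}). For the lower bound, take
$\ga<a<\delta$. The likelihood ratio of $(N^+,N^-)$ under $\P_a$ with respect to
$\P_0$ is $L=(1+t)^{N^+}(1-t)^{N^-}$. By (\ref{lln}),
\[
\frac{\log L}{\log n}=\frac{tX-t^2W/2+O(t^3W)}{\log n}\to2a-a=a
\qquad\text{in $\P_a$-probability.}
\]
So the event $G=\{|X|\geq T,\ L\leq n^\delta\}$ satisfies $\P_a(G)\to1$, and
\[
\P_0(G)=\E_a[L^{-1}\indic_G]\geq(1-o(1))\,n^{-\delta}.
\]
On $G$, the variable $X$ is a non-zero integer, so that
$\tilde\be_\la^2\geq2^j/n^2$. The corresponding coefficient of
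$f_0=\indic_{[0,1]}$ is zero. Summing over the $2^j$ values of $k$ gives
\[
\E_0\norm{\tilde f^H_{n,\ga}-f_0}_2^2\geq\frac{\P_0(G)}{v^2}
\geq\frac{1-o(1)}{4(\log n)^4}\,n^{-\delta}.
\]
Since $\delta>\ga$ is arbitrary, the risk is $n^{-\ga+o(1)}$. The last assertion
follows because the risk is positive for each $n$, as $N$ is empty with positive
probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Take $0<a<\ga$. The three norms of $f_a$ are at most $1+t$, and its non-zero
coefficients have $F_\la\geq2^{-j}\geq(\log n)^2/n$. Hence
$f_a\in\mathcal F_n(R)$ for large $n$. There are $2^j+1$ such coefficients, each
with $V_\la=1/n$, so that $\Or_n(f_a)+1/n\leq(2^j+2)/n$. Discarding one of those
at level $j$ costs $2a(\log n)/n$. Therefore
\[
Q_n(\ga,R)\geq\frac{2^j}{2^j+2}\,\P_a(|X|<T)\,2a\log n=(2a+o(1))\log n .
\]
It remains to let $a$ increase to $\ga$.
\end{proof}

\section{Appendix: standard tools}\label{sec:tools}

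\subsection{Poisson processes}\label{sec:poisson}
Let $N$ be a Poisson process with finite mean measure $\mu$. Campbell's formula
(see \cite[Chapter~3]{kin}) states that, for every bounded measurable function
$g$,
\[
\E\exp\Big(\int g\,dN\Big)=\exp\Big(\int(e^g-1)\,d\mu\Big).
\]
These identities characterize the law of $N$, and they show that $\int g\,dN$ has
mean $\int g\,d\mu$ and variance $\int g^2d\mu$. For a bounded measurable
function $\theta$, let
\[
L=\exp\Big(\int\theta\,dN-\int(e^\theta-1)\,d\mu\Big).
\]
Campbell's formula applied to $g+\theta$ gives
\[
\E\Big[L\exp\Big(\int g\,dN\Big)\Big]=\exp\Big(\int(e^g-1)\,e^\theta d\mu\Big).
\]
Hence $L\,d\P$ is a probability under which $N$ is a Poisson process with mean
measure $e^\theta d\mu$. Lemma~\ref{lem1} uses this fact with $\theta=tq$.

\subsection{Wavelet bases}\label{sec:bases}
As in \cite{rr09}, we use the Haar basis or a biorthogonal basis with piecewise
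constant analysis wavelets, as constructed by Cohen, Daubechies and Feauveau
\cite{cdf}. Only the following two properties are needed.

First, $\p_{(-1,k)}=\indic_{[k,k+1]}$ and $\p_{(j,k)}(x)=2^{j/2}\psi(2^jx-k)$ for
$j\geq0$, where $\psi$ has compact support and takes finitely many values. So the
constants
\[
\rho=\min_{\psi(x)\neq0}\frac{|\psi(x)|}{\norm{\psi}_\infty}
\qquad\text{and}\qquad
M=\max\Big(1,\ \sup_x\sum_{k\in\Z}\psi^2(x-k)\Big)
\]
are positive and finite and, almost everywhere,
\begin{equation}\label{overlap}
\sum_{\la\in\Gamma_n}\p_\la^2\leq1+M\sum_{j=0}^{j_0}2^j\leq M2^{j_0+1}.
\end{equation}

Second, $(\tilde\p_\la)$ is a Riesz basis of $\L_2(\R)$ with dual basis
$(\p_\la)$. In particular, there is a constant $B$ such that, for every square
summable family $(c_\la)$,
\begin{equation}\label{riesz}
\Big\lVert\sum_\la c_\la\tilde\p_\la\Big\rVert_2^2\leq B\sum_\la c_\la^2 .
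\end{equation}
For the Haar basis, $\psi=\indic_{[0,1/2]}-\indic_{(1/2,1]}$ and
$\tilde\p_\la=\p_\la$, and (\ref{riesz}) is an equality with $B=1$.

\end{document}
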